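# Sharp space–time regularity of renormalized intersection local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosen proved that the renormalized $k$-fold intersection local time $\gamma_k$ of linear Brownian motion has a jointly continuous spatial gradient. For every $k$, we determine its full region of mixed space–time Hölder exponents, up to the boundary. In particular, the gradient is Hölder of every order below $1/2$ in space and below $3/4$ in time, and both exponents are optimal. The regularity theorem holds for every Lévy process with $|\psi(p)|\asymp|p|^\beta$ at infinity, and is optimal for isotropic stable processes. For those processes $\gamma_k$ is continuously differentiable exactly when $d=1$ and $\beta>3/2$, whatever the value of $k$.

## 1. Introduction

### 1.1 Setting

Let $X$ be a Lévy process in $\mathbb R^d$ with $X_0=0$ and $\mathbb Ee^{\mathrm ip\cdot X_t}=e^{-t\psi(p)}$. We write $\hat\mu(p)=\int e^{\mathrm ip\cdot x}\mu(dx)$. Fix $\lambda>0$ and put
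$$g(dx)=\int_0^\infty e^{-\lambda t}\,\mathbb P(X_t\in dx)\,dt,\qquad \hat g(p)=R_\lambda(p):=\frac1{\lambda+\psi(p)}.$$

Let $k\ge2$ and $D=d(k-1)$. Let $\alpha_k(t)$ be the image in $\mathbb R^D$ of Lebesgue measure on $\{0<t_1<\dots<t_k<t\}$ under the map $(X_{t_{j+1}}-X_{t_j})_{1\le j<k}$. Set $\alpha_1(t)=t$. The *renormalized intersection local time* is the finite signed measure
$$\gamma_k(t)(dx)=\sum_{S\subseteq\{1,\dots,k-1\}}(-1)^{|S|}\prod_{j\in S}g(dx_j)\ \alpha_{k-|S|}(t)(dx_{S^c}).\tag{1}$$
We write $\gamma_k(x;t)$ for its density, when there is one, and $\hat\gamma_k(p;t)$ for its Fourier transform. We have $\gamma_k(0)=0$. On bounded time intervals, $t\mapsto\gamma_k(t)$ is Lipschitz in total variation with a deterministic constant.

For linear Brownian motion and $\lambda=1/2$, we have $g(dx)=e^{-|x|}dx$, and (1) is the object studied in [R10].

### 1.2 Previous results

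*General $k$ on the line.* Rosen [R10] proved for Brownian motion that $\nabla_x\gamma_k(x;t)$ exists and is jointly continuous. His moment estimates are stated with an unspecified spatial Hölder exponent. No time exponent or converse is given. Derivatives of multiple intersection local times of fractional Brownian motion were later studied in [GZM].

*The case $k=2$.* Rosen [R05] proved differentiability for Brownian motion and for symmetric stable processes of index $\beta>3/2$, and treated fractional derivatives in dimensions one and two. For Brownian motion, the derivative at $x=0$ has finite nonzero $4/3$-variation in time [RW, HNS]. Jung and Markowsky [JM, Appendix] give Hölder orders for off-diagonal pieces of the derivative. In the Brownian case these are all orders below $1/2$ in space and below $1/4$ in time.

*General $k$ in the plane.* Joint continuity is due to Bass and Khoshnevisan [BK] for Brownian motion, and to Rosen [R96] for stable processes with $(2k-1)(2-\beta)<2$; see also [R99]. These methods also give Hölder estimates (see [BR, §4]).

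I know of no determination of the optimal exponents for $k\ge3$. I also know of no differentiability theorem for $k\ge3$ for a process with jumps.

### 1.3 New results

Our only assumption for regularity is that, for some $\beta\in(0,2]$ and $c,C>0$,
$$c|p|^\beta\le|\psi(p)|\le C|p|^\beta\qquad\text{for all large }|p|.\tag{2}$$
Neither symmetry nor scaling is required. Define
$$s_*=\begin{cases}\beta-\dfrac d2,&\beta\ge d,\\[2mm] \dfrac d2-\Big(k-\dfrac12\Big)(d-\beta),&\beta\le d.\end{cases}$$
For $d=2$, the condition $s_*>0$ is the condition of [R96].

For $s>0$, $0\le\theta<1$, $T>0$ and a closed ball $B\subset\mathbb R^D$ centred at the origin, put
$$\|f\|_{\theta,s}=\sup_{0\le t<t'\le T}\frac{\|f(t')-f(t)\|_{C^s(B)}}{(t'-t)^\theta}.$$
Here $C^s$ is the usual Hölder space, or the space of $s$ times continuously differentiable functions if $s$ is an integer. The norm is infinite if the required densities do not exist.

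**Theorem 1 (regularity).** Assume (2), and let
$$0<s<s_*,\qquad 0\le\theta<1,\qquad s+\beta\theta<s_*+\beta/2.\tag{3}$$
Almost surely $\gamma_k(t)$ has a density for all $t$, jointly continuous in $(x,t)$. For all $T$ and $B$, the norm $\|\gamma_k\|_{\theta,s}$ has finite moments of all orders. Spatial mollifications of $\gamma_k$ by a compactly supported approximate identity converge to $\gamma_k$ in this norm, almost surely and in every $L^n$.

**Theorem 2 (optimality).** Let $\psi(p)=|p|^\beta/2$.

(a) Suppose $s_*>0$. If $s>s_*$ or $s+\beta\theta>s_*+\beta/2$, then almost surely $\|\gamma_k\|_{\theta,s}=\infty$ for all $T$ and $B$.

(b) Let $d,\beta,k$ be arbitrary, and fix $t>0$. Almost surely, for every open set $O$ meeting $\mathbb R^{d(k-2)}\times X([0,t))$, the measure $\gamma_k(t)$ is not in the Sobolev space $W^{\beta-d/2,\,2}_{\rm loc}(O)$. This includes every neighbourhood of the origin.

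**Corollary 3.** Let $k\ge2$.

1. For linear Brownian motion, (3) reads $s<3/2$, $s+2\theta<5/2$. Thus $\nabla_x\gamma_k$ is locally uniformly Hölder of every order below $1/2$ in $x$ and below $3/4$ in $t$. Neither number can be increased. The positive statement holds for every real Lévy process with a nonzero Gaussian part.
2. For the isotropic $\beta$-stable process, $\gamma_k$ has a jointly continuous spatial gradient if $d=1$ and $\beta>3/2$. In every other case, for each $t>0$, $\gamma_k(t)$ is almost surely not a Lipschitz function near the origin.
3. For planar Brownian motion, $\gamma_k$ is locally Hölder of every order below $1$ in $(x,t)$, and is not locally Lipschitz in $x$.

The corollary follows from the theorems and two observations. A nonzero Gaussian part on the line gives (2) with $\beta=2$. Lipschitz functions belong to $W^{1,2}_{\rm loc}$, and $\beta-d/2\le1$ unless $d=1$ and $\beta>3/2$.

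Apart from the consequences of Theorem 2(b), we do not decide the boundary cases of (3). For $k=2$, Theorem 1 overlaps with the results quoted above.

### 1.4 Method and conventions

Expanding moments at an exponential time, with the counterterms cancelling against adjacent times, is an idea of Dynkin [D] and Rosen [R96, R10]. We use it in Fourier variables and with two exponential times. The resulting integrals are estimated by power counting in the manner of Weinberg [W] and Hepp [H]. The main new step is a graph inequality that controls space and time simultaneously. Section 6 uses the splitting into independent blocks and cross terms familiar from Le Gall [LG].

The numbers $N\ge2$ and $H\ge1$ are powers of $2$. Constants, including those in $\lesssim$ and $\asymp$, never depend on $N$ or $H$.

## 2. A moment formula

Put $\Lambda=\lambda H^\beta$. Let $\zeta$ and $\eta$ be exponential times of rates $\lambda$ and $\Lambda$, independent of each other and of $X$. Write
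$$\hat\gamma_k(p;\zeta+\eta)-\hat\gamma_k(p;\zeta)=Y(p)+\Xi(p),\tag{4}$$
where $Y(p)$ is $\hat\gamma_k(p;\eta)$ computed from the path $X_{\zeta+\cdot}-X_\zeta$. We call $\Xi$ the *cross term*.

Fix $n\ge1$. A *word* $\sigma$ is a sequence in which the letter $0$ occurs once and each of the letters $1,\dots,n$ occurs $k$ times, at least once after the $0$. Each entry, including the first, is preceded by a *gap*.

Gaps and entries after the $0$ are *late*, and those before it are *early*. Put $\lambda_e=\Lambda$ for a late gap $e$ and $\lambda_e=\lambda$ for an early one. A gap between two equal letters is a *loop*. Every other gap is an *edge*.

Let $p^i=(p^i_1,\dots,p^i_{k-1})\in\mathbb R^D$ for $1\le i\le n$, and set $p^i_0=p^i_k=0$. Let $c_i(e)$ be the number of occurrences of $i$ before the gap $e$. Define
$$w_e=\sum_{i=1}^np^i_{c_i(e)}.$$
If $e$ is a loop at the letter $i$, its *loop variable* is $p_e=p^i_{c_i(e)}$. Put
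$$I_\sigma=\lambda\prod_{\text{edges}}R_{\lambda_e}(w_e)\prod_{\text{loops}}\big(R_{\lambda_e}(w_e)-R_\lambda(p_e)\big).$$

**Lemma 4.** We have
$$\mathbb E\prod_{i=1}^n\big(Y(p^i)+\Xi(p^i)\big)=\sum_\sigma I_\sigma.$$
Moreover, $\mathbb E\prod_iY(p^i)$ is the sum over the words beginning with $0$. Likewise, $\mathbb E\prod_i\Xi(p^i)$ is the sum over the words in which every nonzero letter occurs on both sides of $0$.

*Proof.* First replace $\gamma_k$ in the $i$-th factor by $\alpha_{k_i}$. That factor is then an integral over $k_i$ ordered times, the last of which lies in $(\zeta,\zeta+\eta)$. Order all these times together with $\zeta$. This gives a word with multiplicities $k_i$, in which $0$ stands for $\zeta$.

Let $\tau_e$ be the lengths of the gaps. The expectation over $X$ is $\prod_ee^{-\tau_e\psi(w_e)}$. The density of $\zeta$, multiplied by the probability that $\zeta+\eta$ exceeds the last time, is $\lambda\prod_ee^{-\lambda_e\tau_e}$. Integrating over the $\tau_e$ gives $\lambda\prod_eR_{\lambda_e}(w_e)$.

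Now expand the product over loops in $I_\sigma$. Contract each loop at which $-R_\lambda(p_e)$ was chosen, by merging its two letters. Let $S_i$ be the set of indices of the contracted variables of the letter $i$.

This is a bijection from words with a chosen set of loops to families $(S_1,\dots,S_n)$ together with a word of multiplicities $k-|S_i|$. A loop variable appears in $w_e$ only for its own loop, so the remaining $w_e$ are unchanged. We therefore obtain exactly the terms produced by (1).

For $Y$, all integration times lie after $\zeta$. For $\Xi$, each factor has times on both sides of $\zeta$. Contraction preserves both conditions, which proves the last two assertions. ∎

## 3. Power counting

Assume (2) and $s_*>0$. Put
$$\kappa=d-\beta,\qquad\kappa_\pm=\max(\pm\kappa,0),\qquad b=\frac{3\beta}2-d=\frac d2-\frac32\kappa.$$
Then $s_*=\frac d2+\kappa_--(k-\frac12)\kappa_+$. Consequently
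$$b\ge s_*>0,\qquad b\ge\kappa_-,\qquad s_*+\frac\beta2=d-k\kappa_++\frac32\kappa_-.\tag{5}$$

**Lemma 5.** Let $M\ge1$ and $u\in\mathbb R^d$ with $|u|\lesssim N$. Put $m=M\wedge N$, $U=m\vee|u|$ and $\Delta(p)=|R_{\lambda M^\beta}(p+u)-R_\lambda(p)|$. Then
$$\int_{|p|\le2N}\Delta\,dp\lesssim U^{\kappa_+}\log N,\qquad \int_{N/2\le|p|\le2N}\Delta\,dp\lesssim U^{\kappa_+}m^{-\kappa_-}(U/N)^b\log N.$$

*Proof.* Since $\operatorname{Re}\psi\ge0$, assumption (2) gives
$$|R_{\lambda M^\beta}(p)|\lesssim(M\vee|p|)^{-\beta}.\tag{6}$$
If $\Sigma$ is the Gaussian covariance and $\Pi$ the Lévy measure, then
$$\psi(p)+\psi(u)-\psi(p+u)=-p\cdot\Sigma u+\int(1-e^{\mathrm ip\cdot z})(1-e^{\mathrm iu\cdot z})\,\Pi(dz).$$
By Cauchy–Schwarz,
$$|\psi(p)+\psi(u)-\psi(p+u)|\le2\sqrt{\operatorname{Re}\psi(p)\operatorname{Re}\psi(u)}.\tag{7}$$
If $2U<|p|\le2N$, then $m=M$, and (6) and (7) give
$$\Delta(p)\lesssim U^{\beta/2}|p|^{-3\beta/2}.\tag{8}$$
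Also, for $1\le m'\le\rho\lesssim N$,
$$\int_{|w|\le\rho}(m'\vee|w|)^{-\beta}dw\lesssim\rho^{\kappa_+}(m')^{-\kappa_-}\log N.\tag{9}$$

For the first claim, estimate the two terms of $\Delta$ separately on $|p|\le2U$, using (6) and (9). By (8), the rest contributes $O(U^{\beta/2-b})=O(U^\kappa)$.

For the second claim, suppose first that $U<N/4$. Then (8) gives the bound $U^{\beta/2}N^{-b}=U^\kappa(U/N)^b$, which suffices because $U\ge m$. Otherwise $U\asymp N$, and the two terms of $\Delta$ contribute $O(N^{\kappa_+}m^{-\kappa_-}\log N)$ and $O(N^\kappa)$. ∎

Let $\Omega_N=\{p\in(\mathbb R^d)^{k-1}:N/2\le\max_j|p_j|\le2N\}$.

**Proposition 6.** For every $n$ and every word $\sigma$,
$$\int_{\Omega_N^n}|I_\sigma|\lesssim(\log N)^C\Big[N^{-s_*}\min\big(H^{-\beta/2},\,H^{-\beta}N^{\beta/2}\big)\Big]^n.\tag{10}$$
If $\kappa>0$, $n=2$, and both nonzero letters occur on both sides of $0$, then also
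$$\int_{\Omega_N^2}|I_\sigma|\lesssim(\log N)^CN^{-2s_*-\kappa}.\tag{11}$$

*Proof.* For each $i$, some variable $p^i_j$ has modulus at least $N/2$. By splitting the domain into finitely many parts, we may fix one such variable for each $i$. Call it *marked*. Call a loop marked if its variable is marked.

**Step 1: integrating the loop variables.** For a loop $e$, put $u_e=w_e-p_e$. The $u_e$, and the $w_e$ of the edges, depend only on the non-loop variables. Put $m_e=H\wedge N$ for late gaps and $m_e=1$ for early gaps. For loops put $U_e=m_e\vee|u_e|$.

By (6) and Lemma 5, the integral of $|I_\sigma|$ over the loop variables is at most a constant times
$$(\log N)^C\Big(1\wedge\frac NH\Big)^{n\beta}\,W,\tag{12}$$
where
$$W=\prod_{\text{edges}}(m_e\vee|w_e|)^{-\beta}\prod_{\text{loops}}U_e^{\kappa_+}\prod_{\text{marked loops}}m_e^{-\kappa_-}\Big(\frac{U_e}N\Big)^b.$$
To see the middle factor in (12), note that when $H>N$ each late edge supplies an extra $(N/H)^\beta$. There are at least $n$ late edges, one before the first late occurrence of each letter.

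**Step 2: sectors.** Let $\mathcal V$ be the space of real scalar values of the non-loop variables. Let $\mathcal L$ be the finite set of linear forms on $\mathcal V$ consisting of the coordinates, the $w_e$ of the edges, and the $u_e$ of the loops. These forms act also on $\mathbb R^d$-valued variables.

A *scale* is a number $\mu\in\{1,2,4,\dots,N/2\}$. Given a point $p$ of the remaining domain of integration, let $\mathcal V_\mu\subseteq\mathcal V$ be the common kernel of those $f\in\mathcal L$ with $|f(p)|\le\mu$. These spaces decrease as $\mu$ grows. A *sector* is the set of points giving the same sequence $(\mathcal V_\mu)$. There are $O((\log N)^C)$ sectors. Fix one.

Call $f\in\mathcal L$ *active* at $\mu$ if it does not vanish identically on $\mathcal V_\mu$. If $f$ is active, then $|f(p)|>\mu$. If $f$ is inactive, it is a linear combination of forms in $\mathcal L$ of modulus at most $\mu$ at $p$. The coefficients can be taken from a fixed finite set, so $|f(p)|\lesssim\mu$. Hence, for dyadic $m\in[1,N]$,
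$$m\vee|f(p)|\asymp2^{\#\{\mu:\ \mu<m\text{ or }f\text{ is active at }\mu\}}.\tag{13}$$

Choose from $\mathcal L$ a basis of the annihilator of $\mathcal V_1$. Extend it within $\mathcal L$ to bases of the annihilators of $\mathcal V_2,\mathcal V_4,\dots$, and finally to a basis of $\mathcal V^*$. Exactly $\dim\mathcal V_\mu$ of these basis forms are active at $\mu$. Using them as coordinates, (13) shows that the sector has volume $\lesssim\prod_\mu2^{d\dim\mathcal V_\mu}$.

Call an edge active if $w_e$ is active, and a loop active if $u_e$ is active. Call a gap *heavy* at $\mu$ if it is active, or if it is late and $\mu<H$. By (13), the integral of $W$ over the sector is $\lesssim\prod_\mu2^{\omega_\mu}$, where
$$\begin{aligned}\omega_\mu={}&d\dim\mathcal V_\mu-\beta\,\#\{\text{heavy edges}\}+\kappa_+\#\{\text{heavy loops}\}\\&-b\,\#\{\text{marked loops that are not heavy}\}-\kappa_-\mathbf 1_{\mu<H}\,\#\{\text{late marked loops}\}.\end{aligned}$$

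At all but a bounded number of scales, every marked non-loop variable is active. The exceptional scales affect only the constant. At the other scales we shall prove
$$\omega_\mu\le-ns_*\quad(\mu\ge H),\qquad\qquad\omega_\mu\le-n(s_*+\beta/2)\quad(\mu<H).\tag{14}$$
Multiplying over the scales and using (12) then gives (10).

**Step 3: the graph.** Direct each edge from the letter before it to the letter after it. The first gap has no initial letter. It has $w_e=0$ and is never active.

Passing the $j$-th occurrence of $i$ changes $w_e$ by $p^i_j-p^i_{j-1}$, and passing $0$ does not change it. The value after the last entry is zero. Thus the edge values $(w_e)$ form a circulation on the vertices $0,\dots,n$: inflow equals outflow at each vertex.

Call a maximal string of equal letters a *run*. A non-loop variable $p^i_j$ is the sum of "outgoing minus incoming $w$" over the runs of $i$ up to its $j$-th occurrence. For a loop $e$ at $i$, we have $u_e=w_{e'}-p^i_{c_i(e')}$, where $e'$ is the edge entering the run containing $e$. This proves the following.

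> **(F)** Each non-loop variable $p^i_j$, and each $u_e$ for a loop at $i$, is a signed sum of the values $w$ of edges incident to $i$. Only early edges are needed if the $j$-th occurrence of $i$, respectively the loop, is early.

Fix $\mu$ and consider the multigraph of active edges on $\{0,\dots,n\}$. By (F), $\mathcal V_\mu$ embeds in its space of circulations. No vertex has degree one, since conservation would make that edge inactive.

Assign each gap to the letter that follows it. For a connected component $K$, let $v$ be its number of vertices and $v'$ its number of nonzero vertices. Among the gaps assigned to $K$, let

- $a$ be the number of active edges;
- $z$ be the number of heavy inactive edges;
- $\ell$ be the number of heavy loops;
- $n_1$ be the number of marked loops that are not heavy;
- $n_2$ be the number of late marked loops if $\mu<H$, and $0$ otherwise.

The circulations on $K$ form a space of dimension $a-v+1$. Therefore $\omega_\mu\le\sum_K\omega(K)$, where
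$$\omega(K)=\kappa a+\kappa_+\ell-d(v-1)-\beta z-bn_1-\kappa_-n_2.$$
Either $v=1$ and $a=0$, or $a\ge v\ge2$.

Exactly $kv'+(v-v')$ gaps are assigned to $K$. The gap preceding the first appearance of a letter of $K$ is an inactive edge. Hence
$$a+\ell\le kv-1\ \text{ always},\qquad a+\ell\le kv'\ \text{ if }0\in K.\tag{15}$$

**Step 4: scales $\mu\ge H$.** Here heavy means active. We show that $\omega(K)\le-v's_*$.

If $K=\{0\}$, then $\omega(K)=0$.

If $K=\{i\}$ with $i\ne0$, then by (F) all loops and non-loop variables of $i$ are inactive. So its marked variable belongs to a loop that is not heavy, and $\omega(K)=-b\le-s_*$.

If $v\ge2$ and $\kappa\le0$, then $a\ge v$ and $v-1\ge v/2$ give
$$\omega(K)\le-\kappa_-v-dv/2=-vs_*.$$

If $v\ge2$ and $\kappa>0$, then (15) and (5) give
$$\omega(K)\le\kappa(kv-1)-d(v-1)=-vs_*-\tfrac\beta2(v-2)\le-vs_*.$$

**Step 5: scales $\mu<H$.** Now every late gap is heavy. We show that $\omega(K)\le-v'(s_*+\beta/2)$.

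If $0\notin K$, the first late occurrence of a letter of $K$ is entered from outside $K$ by a late edge. That edge is inactive, so $z\ge1$.

Suppose $\kappa\ge0$. If $0\notin K$, then
$$\omega(K)\le\kappa(kv-1)-d(v-1)-\beta=-v(d-k\kappa).$$
If $0\in K$, then (15) gives $\omega(K)\le-v'(d-k\kappa)$. By (5), these are the required bounds.

Suppose $\kappa<0$. We have $v-1+z\ge v'$, $\beta=d+\kappa_-$ and $b\ge\kappa_-$. Hence
$$\omega(K)\le-dv'-\kappa_-(a+z+n_1+n_2).$$
By (5), it remains to prove
$$a+z+n_1+n_2\ge\tfrac32v'.$$

Distribute the left side among the vertices of $K$ as follows. Each late edge gives $1$ to its terminal vertex. Each early active edge gives $1/2$ to each endpoint. Each loop counted by $n_1$ or $n_2$ gives $1$ to its vertex.

Every vertex $i\ne0$ receives $1$ from the edge entering its first late run. Its marked variable supplies at least another $1/2$:

- If it belongs to a late loop, or to an inactive early loop, that loop gives $1$.
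- If it belongs to an active early loop, (F) provides an early active edge incident to $i$.
- If it is a non-loop variable $p^i_j$ and the $j$-th occurrence of $i$ is early, (F) again provides such an edge, because the variable is active.
- If it is a non-loop variable $p^i_j$ and that occurrence is late, then $i$ has two late runs and receives a second unit.

This proves (14), and hence (10).

**Step 6: proof of (11).** Since $b>0$, we have $\kappa<\beta/2$. So (14) already gives $\omega_\mu\le-2s_*-\kappa$ for $\mu<H$. For $\mu\ge H$ it suffices to show that $\omega(K)\le-v'(s_*+\kappa/2)$.

- If $0\in K$, then (15) gives $\omega(K)\le-v'(s_*+\beta/2)$.
- If $K=\{i\}$ with $i\neq 0$, then $i$ has a loop by Step 4. It also occurs on both sides of $0$, so $k\ge3$. Thus $\omega(K)=-b=-s_*-(k-2)\kappa\le-s_*-\kappa$.
- If $K=\{1,2\}$, both the first gap and the gap following $0$ are inactive edges assigned to $K$. So $a+\ell\le2k-2$, and $\omega(K)\le-2s_*-\kappa$. ∎

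## 4. Proof of Theorem 1

Choose a smooth $\Phi_0$ that equals $1$ on $\{\max_j|p_j|\le1\}$ and is supported in $\{\max_j|p_j|\le2\}$. Put $\Phi(p)=\Phi_0(p)-\Phi_0(2p)$ and
$$f_N(x,t)=(2\pi)^{-D}\int\Phi(p/N)e^{-\mathrm ip\cdot x}\hat\gamma_k(p;t)\,dp,\qquad N=2,4,\dots$$
Define $f_1$ in the same way with $\Phi_0(p)$ in place of $\Phi(p/N)$. For every path and every $t$, we have $\gamma_k(t)=\sum_Nf_N(\cdot,t)$ as distributions. The total variation bound of §1.1 bounds $\|f_1\|_{\theta,s}$ by a constant.

By (3), we can choose $\max(\theta,\frac12)<\theta_1<\theta_2<1$ such that
$$s_1:=s_*+\beta/2-\beta\theta_2>s.$$
Put $h=H^{-\beta}$. The minimum in (10) is at most $h^{\theta_2}N^{\beta(\theta_2-1/2)}$.

Let $n$ be even, and let $F$ be a spatial derivative of $f_N$ of order $j\ge0$. Since $\overline{\hat\gamma_k(p;t)}=\hat\gamma_k(-p;t)$, Lemma 4 and Proposition 6 give, uniformly in $x$,
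$$\mathbb E|F(x,\zeta+\eta)-F(x,\zeta)|^n\lesssim h^{n\theta_2}N^{n(j-s_1)}(\log N)^C.$$
The density of $(\zeta,\eta)$ is at least $c/h$ on $[0,T]\times[0,Th]$. Summing over the ranges $2^{-\beta}Th<u\le Th$, for $H=1,2,4,\dots$, we obtain
$$\mathbb E\int_0^T\!\!\int_0^T\frac{|F(x,t+u)-F(x,t)|^n}{u^{1+n\theta_1}}\,du\,dt\lesssim N^{n(j-s_1)}(\log N)^C.$$

Take $n>D$ so large that $\theta_1-1/n>\theta$. By the fractional Sobolev embedding on an interval, the double integral controls $[F(x,\cdot)]_\theta^n$. Here $[\,\cdot\,]_\theta$ is the Hölder seminorm on $[0,T]$.

The Sobolev inequality on cubes of side $1/N$ gives, for smooth $G$ and a fixed larger ball $B'$,
$$\sup_B|G|^n\lesssim N^D\int_{B'}\big(|G|^n+N^{-n}|\nabla G|^n\big)\,dx.$$
Apply this to each time increment of $F$, and use the preceding estimate for orders $j$ and $j+1$. This gives
$$\Big\|\sup_{x\in B}[F(x,\cdot)]_\theta\Big\|_{L^n}\lesssim N^{j-s_1+D/n}(\log N)^C.$$
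Interpolating between integer orders,
$$\big\|\,\|f_N\|_{\theta,s}\big\|_{L^n}\lesssim N^{s-s_1+D/n}(\log N)^C.$$

For large $n$ this is summable over dyadic $N$. So $\sum_Nf_N$ converges in $\|\cdot\|_{\theta,s}$, almost surely and in $L^n$. Letting $T$ and $B$ increase along a sequence gives a jointly continuous density of $\gamma_k(t)$ for all $t$ at once.

Finally, (3) still holds with $s$ replaced by a slightly larger $s'$. Mollification at scale $\varepsilon$ changes a function in $C^s(B)$ by at most $C\varepsilon^{s'-s}$ times its $C^{s'}(B')$ norm. This proves the last assertion. ∎

## 5. Optimality: a high-frequency limit

From now on $\psi(p)=|p|^\beta/2$. This section proves Theorem 2(b), and Theorem 2(a) for $\beta\ge d$. Here $p\in\mathbb R^d$, limits are taken as $|p|\to\infty$, and times lie in a fixed bounded interval. We use the usual filtration generated by $X$.

### 5.1 Localized Fourier coefficients

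Fix nonzero, nonnegative functions $\varphi\in C_c^\infty(\mathbb R^{d(k-2)})$ and $\chi\in C_c^\infty(\mathbb R^d)$. If $k=2$, take $\varphi=1$. Write $\chi(y)=\int\check\chi(\xi)e^{\mathrm i\xi\cdot y}d\xi$, and define $\check\varphi$ likewise. Put
$$F_p(t)=\int\varphi(x')\chi(y)e^{\mathrm ip\cdot y}\,\gamma_k(t)(dx',dy).$$

Define
$$\mathcal K_qf(r)=e^{\mathrm iq\cdot X_r}\int_0^rf(u)e^{-\mathrm iq\cdot X_u}du-R_\lambda(q)f(r).$$
By (1), $\hat\gamma_k(q_1,\dots,q_{k-1};t)=\int_0^t(\mathcal K_{q_{k-1}}\cdots\mathcal K_{q_1}1)(r)\,dr$. Set
$$A_r=\int\check\varphi(q)\,(\mathcal K_{q_{k-2}}\cdots\mathcal K_{q_1}1)(r)\,dq.$$
The process $A$ is real, adapted, bounded and càdlàg. Since $g$ has full support,
$$A_0=(-1)^k\int\varphi\,dg^{\otimes(k-2)}\ne0.$$
Induction on the number of operators gives, with $q_0=0$,
$$A_r=\sum_{j=0}^{k-2}\int\check\varphi(q)e^{\mathrm iq_j\cdot X_r}L^{j,q}_r\,dq.\tag{16}$$
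Here the $L^{j,q}$ are adapted, bounded and Lipschitz in $r$, with deterministic bounds independent of $q$.

Finally, put
$$V_p(r)=\int_0^rA_ue^{-\mathrm ip\cdot X_u}du,\qquad G_p(t)=\int_0^t\big(e^{\mathrm ip\cdot X_r}V_p(r)-R_\lambda(p)A_r\big)dr.$$
Then
$$F_p(t)=\int\check\chi(\xi)G_{p+\xi}(t)\,d\xi.\tag{17}$$

Let $Z$ be a complex Brownian motion, independent of $X$, whose real and imaginary parts are standard. Stable convergence below means convergence in law jointly with any random variable determined by $X$.

**Lemma 7.** Fix $t>0$. Then, stably in law,
$$\psi(p)F_p(t)\ \longrightarrow\ \iint_{0<u<r<t}A_u\,\chi(X_r-X_u)\,d\bar Z_u\,dZ_r.\tag{18}$$
If $h_p>0$ and $h_p\psi(p)\to0$, then, stably in law,
$$\frac{\psi(p)^{1/2}}{h_p}\,|F_p(t+h_p)-F_p(t)|\ \longrightarrow\ \Big|\int_0^tA_u\,\chi(X_t-X_u)\,d\bar Z_u\Big|.\tag{19}$$
The limits are Wiener integrals conditionally on $X$.

*Proof.* **The driving martingales.** For $p\ne0$, consider the martingale
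$$Z^p_r=\psi(p)^{-1/2}\Big(e^{\mathrm ip\cdot X_r}-1+\psi(p)\int_0^re^{\mathrm ip\cdot X_u}du\Big).$$
Its jumps have modulus at most $2\psi(p)^{-1/2}$, and $\bar Z^p=Z^{-p}$. The product rule gives
$$d\langle Z^p,Z^{p'}\rangle_r=\frac{\psi(p)+\psi(p')-\psi(p+p')}{\sqrt{\psi(p)\psi(p')}}\,e^{\mathrm i(p+p')\cdot X_r}dr.\tag{20}$$
In particular $\langle Z^p,\bar Z^p\rangle_r=2r$.

For a bounded, adapted, Lipschitz process $L$, integration by parts gives
$$\psi(p)^{1/2}\int_0^rL_ue^{\mathrm ip\cdot X_u}du=\int_0^rL\,dZ^p+O(\psi(p)^{-1/2}).\tag{21}$$
Take $L=1$, and then approximate by step functions. This shows that
$$\int_0^rf_ue^{\mathrm ip\cdot X_u}du\to0\quad\text{in probability}\tag{22}$$
for every bounded measurable process $f$. Hence $\langle Z^p,Z^p\rangle_r\to0$.

We also have $\langle Z^p,M\rangle_r\to0$ in probability for every square-integrable martingale $M$. By the Kunita–Watanabe inequality, it suffices to check this on the total family
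$$M_r=\exp\Big(\mathrm i\int_0^rq_u\cdot dX_u+\int_0^r\psi(q_u)\,du\Big),$$
where $q$ is a deterministic step function. For these martingales,
$$d\langle Z^p,M\rangle_r=\psi(p)^{-1/2}\big(\psi(p)+\psi(q_r)-\psi(p+q_r)\big)M_re^{\mathrm ip\cdot X_r}dr.$$
The deterministic coefficient is constant on each step and bounded by (7), so (22) applies.

We now use the stable martingale central limit theorem [JS, §IX.7] in the following form. Suppose vector-valued square-integrable martingales start at $0$ and have jumps bounded by constants tending to $0$. Suppose that, in probability at each time $r$, their brackets tend to $r\,\mathrm{Id}$ and their brackets with every bounded martingale tend to $0$. Then they converge stably to an independent Brownian motion.

It follows that $Z^p\to Z$ stably.

**Reduction to integrals against $Z^p$.** Fix $\xi$. By (20), the martingale
$$Z^{p+\xi}-\int e^{\mathrm i\xi\cdot X_-}dZ^p\tag{23}$$
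has bracket $\delta(p,\xi)\,r$ with its conjugate, where $\delta(p,\xi)$ is deterministic and tends to $0$. Apply this fact and (21) to each term of (16). Uniformly in $r$, we get
$$\psi(p)^{1/2}V_{p+\xi}(r)-\int_0^rA_{u-}e^{-\mathrm i\xi\cdot X_{u-}}d\bar Z^p_u\to0\quad\text{in }L^2,\tag{24}$$
together with the bound $\psi(p)^{1/2}\|V_{p+\xi}(r)\|_{L^2}\lesssim1+|\xi|$.

To justify dominated convergence in $q$, use (21) when $|\xi-q_j|\le|p|/2$. Otherwise use $\psi(p)^{1/2}\lesssim1+|\xi|+|q|$ and the rapid decay of $\check\varphi$.

The product rule for $e^{\mathrm ip\cdot X}V_p$ gives
$$(\lambda+\psi(p))G_p(t)=\psi(p)^{1/2}\int_0^tV_p\,dZ^p-e^{\mathrm ip\cdot X_t}V_p(t)+\lambda\int_0^te^{\mathrm ip\cdot X_r}V_p(r)\,dr.$$
The last two terms tend to $0$ in $L^2$. The identity also gives $\psi(p)\|G_{p+\xi}(t)\|_{L^2}\lesssim(1+|\xi|)^2$. By (17), (23), (24) and dominated convergence, $\psi(p)F_p(t)$ differs by $o(1)$ in $L^2$ from
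$$\int\check\chi(\xi)\int_0^te^{\mathrm i\xi\cdot X_{r-}}\Big(\int_0^{r-}A_{u-}e^{-\mathrm i\xi\cdot X_{u-}}d\bar Z^p_u\Big)dZ^p_r\,d\xi.$$

**Passage to the limit.** Approximate the $\xi$-integral by a finite sum, and the two bounded integrands by bounded predictable step processes. The $L^2$ error is small uniformly in $|p|\ge1$, and also with $Z$ in place of $Z^p$. This follows from $\langle Z^p,\bar Z^p\rangle_r=2r$ and the uniform $L^4$ bound on the inner integral given by the Burkholder–Davis–Gundy inequality and the bounded jumps.

Each approximation is a polynomial in finitely many values of $Z^p$ and $\bar Z^p$, with coefficients determined by $X$. So it converges stably. This proves (18).

For (19), let $t\le r\le t+h_p$. Then $|V_{p+\xi}(r)-V_{p+\xi}(t)|\lesssim h_p$. The variable $e^{\mathrm i(p+\xi)\cdot(X_r-X_t)}-1$ is independent of $V_{p+\xi}(t)$ and tends to $0$ in $L^2$, uniformly in such $r$. Also $\psi(p)^{1/2}R_\lambda(p+\xi)\to0$.

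By (17), (24) and dominated convergence, the left side of (19) therefore differs by $o(1)$ in $L^2$ from
$$\Big|\int\check\chi(\xi)e^{\mathrm i\xi\cdot X_t}\int_0^tA_{u-}e^{-\mathrm i\xi\cdot X_{u-}}d\bar Z^p_u\,d\xi\Big|.$$
The same approximation argument finishes the proof. ∎

### 5.2 Almost sure consequences

**Lemma 8.** Let $Q_p\ge0$ be jointly measurable functionals of $X$. Suppose they converge stably to a limit that is almost surely positive on an event $E$ determined by $X$. Let $\bar Q_N$ be the average of $Q_p^2$ over $N\le|p|<2N$. Then $\mathbb P(E\cap\{\bar Q_N\to0\})=0$.

*Proof.* Let $E'=E\cap\{\bar Q_N\to0\}$ and $\delta>0$. The average of $\mathbb P(E',Q_p>\delta)$ over the annulus is at most $\mathbb E[\mathbf 1_{E'}\min(1,\bar Q_N/\delta^2)]$, which tends to $0$. Hence $\mathbb P(E')\le\limsup_p\mathbb P(E,Q_p\le\delta)$. By stable convergence, the right side tends to $0$ with $\delta$. ∎

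**Proof of Theorem 2(b).** Let $E=\{\chi(X_r)>0\text{ for some }r\in[0,t)\}$. On $E$, the kernel in (18) is nonzero in $L^2$, by right continuity and $A_0\ne0$. Given $X$, the real part of the limit is then a nonzero element of the second Wiener chaos, so it has no atoms.

By Lemma 8 with $Q_p=\psi(p)|F_p(t)|$, almost surely on $E$,
$$\int_{|p|\ge1}|p|^{2\beta-d}|F_p(t)|^2dp=\infty.$$

Suppose $\gamma_k(t)\in W^{\beta-d/2,2}_{\rm loc}(O)$ and $\varphi\otimes\chi$ is supported in $O$. Then the $y$-marginal of $(\varphi\otimes\chi)\gamma_k(t)$ lies in $W^{\beta-d/2,2}(\mathbb R^d)$, so the integral is finite. To conclude, let $\varphi$ and $\chi$ range over a countable family of bump functions, one for each rational ball. ∎

**Proof of Theorem 2(a) for $\beta\ge d$.** If $s>s_*$, use (b) at rational times and the inclusion $C^s\subset W^{s_*,2}_{\rm loc}$.

Suppose that $s+\beta\theta>s_*+\beta/2=(3\beta-d)/2$. Choose $\varphi\otimes\chi$ supported in the interior of $B$, with $\chi(0)>0$. Fix a rational $t\in(0,T)$. Put $h_p=N^{-\beta-\varepsilon}$ for $N\le|p|<2N$, and let $Q_p$ be the left side of (19). Its limit is almost surely positive on $\{\chi(X_t)>0\}$.

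If $\|\gamma_k\|_{\theta,s}<\infty$, then for $s'<s$ the inclusion $C^s\subset W^{s',2}_{\rm loc}$ gives
$$\bar Q_N=O\big(N^{\beta-d-2s'+2(\beta+\varepsilon)(1-\theta)}\big).$$
This tends to $0$ when $s-s'$ and $\varepsilon$ are small. By Lemma 8, the norm is almost surely infinite on $\{\chi(X_t)>0\}$. By right continuity at $0$, that event occurs for some rational $t\in(0,T)$. It suffices to consider countably many $T$ and $B$. ∎

## 6. Optimality for $\beta<d$

Here $\kappa>0$ and $s_*>0$. Choose distinct $p^0_1,\dots,p^0_{k-1}\in\mathbb R^d$ with $1<|p^0_j|<2$. Let $\Phi\ge0$ now be smooth, nonzero and supported in a ball of small radius $\delta$ about $p^0$. Put
$$\Gamma_N(t)=\int\Phi(p/N)\hat\gamma_k(p;t)\,dp=\int N^D\hat\Phi(Nx)\,\gamma_k(t)(dx).$$

The function $\hat\Phi$ is Schwartz, and all its moments vanish. Use Taylor's formula inside $B$ and the total variation bound outside $B$. On the event $\{\|\gamma_k\|_{\theta,s}<\infty\}$ this gives
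$$|\Gamma_N(t)|\le C(\omega)\,t^\theta N^{-s},\qquad0\le t\le T.\tag{25}$$

**The mixed constraint.** Take $t=N^{-\beta-\varepsilon}$. Since $|\hat\alpha_j(\cdot\,;t)|\le t^j$, formula (1) gives, on the support of $\Phi(\cdot/N)$,
$$\hat\gamma_k(p;t)=t\prod_j\big(-R_\lambda(p_j)\big)\,\big(1+O(N^{-\varepsilon})\big).$$
Thus $|\Gamma_N(t)|\asymp tN^{(k-1)\kappa}$ for large $N$. Compare this with (25) and let $\varepsilon\downarrow0$. We obtain
$$s+\beta\theta\le\beta-(k-1)\kappa=s_*+\beta/2.$$

**The spatial constraint.** Suppose $s>s_*$. Fix $0<\varepsilon<\min(s-s_*,\kappa/5)$. Choose $H$ so that $\Lambda\asymp N^{2\varepsilon}$, and note that $\Lambda=o(N^\beta)$. We first show that, for small $\delta$ and large $N$,
$$\mathbb E|\Gamma_N(\eta)|^2\gtrsim\Lambda^{-1}N^{-2s_*}.\tag{26}$$

Apply Lemma 4 to $\mathbb E[Y(p)Y(-p')]$, with $p,p'$ in the support of $\Phi(\cdot/N)$. All the words begin with $0$. The prefactor $\lambda$ and the first two gaps together contribute $\Lambda^{-1}$.

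The other $2k-1$ gaps have $w_e=p_{c_1}-p'_{c_2}$, where $c_i=c_i(e)$. We have $|w_e|\asymp N$ unless $c_1=c_2\in\{1,\dots,k-1\}$ or $\{c_1,c_2\}=\{0,k\}$. Put
$$P=\Lambda^{-1}N^{-\beta(2k-1)},\qquad\Theta_j=N^\beta R_\Lambda(p_j-p'_j).$$
All the $\Theta_j$ are as large as we wish when $\delta$ is small and $N$ is large. There are three kinds of word, and the constants below are uniform in small $\delta$.

- In the two words $0\,1^k2^k$ and $0\,2^k1^k$, every loop has $u_e=0$. They contribute $O(\Lambda^{-2}(\Lambda N^{-2\beta})^{2k-2})=o(P)$.
- If $c_1=c_2=j$ occurs for every $j\in\{1,\dots,k-1\}$, the word after $0$ consists of blocks $12$ or $21$. The gaps inside the blocks are edges. All factors are positive, and the word contributes at least $cP\prod_j\Theta_j$.
- Any other word contributes at most $CP\prod_{j\in S}\Theta_j$ in modulus, for some proper subset $S$ of $\{1,\dots,k-1\}$.

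The second kind dominates, so $\mathbb E[Y(p)Y(-p')]\gtrsim P$. Fix such a $\delta$ and integrate in $p$ and $p'$. Since $2d(k-1)-\beta(2k-1)=-2s_*$, this proves (26).

By Lemma 4 and (10),
$$\mathbb E|\Gamma_N(\eta)|^4\lesssim(\log N)^C\Lambda^{-2}N^{-4s_*}.$$
Put $a_N=c\Lambda^{-1/2}N^{-s_*}$ with $c$ small. The Paley–Zygmund inequality gives
$$\mathbb P\big(|\Gamma_N(\eta)|\ge a_N\big)\gtrsim(\log N)^{-C}.\tag{27}$$

Let $\tau_1<\tau_2<\cdots$ be the points of an independent Poisson process of rate $\Lambda$, and let $J=\lceil N^\varepsilon\rceil$. Then $\tau_{J+1}\to0$ in probability. Decompose as in (4):
$$\Gamma_N(\tau_{j+1})-\Gamma_N(\tau_j)=Y_j+\Xi_j,\qquad1\le j\le J.$$
The $Y_j$ are independent copies of $\Gamma_N(\eta)$. By (27), $\max_{j\le J}|Y_j|\ge a_N$ with probability tending to one.

The density of $\tau_j$ is at most $\Lambda$. On $[0,T]$ it is therefore at most $C\Lambda$ times the density of $\zeta$. By Lemma 4 and (11),
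$$\mathbb E\big[|\Xi_j|^2;\ \tau_j\le T\big]\lesssim\Lambda(\log N)^CN^{-2s_*-\kappa}.$$
Hence
$$\mathbb P\Big(\max_{j\le J}|\Xi_j|\ge a_N/2,\ \tau_{J+1}\le T\Big)\lesssim J\Lambda^2N^{-\kappa}(\log N)^C\lesssim N^{5\varepsilon-\kappa}(\log N)^C\to0.$$

So, with probability tending to one,
$$\sup_{t\le T}|\Gamma_N(t)|\ge a_N/4\asymp N^{-s_*-\varepsilon}.$$
Since $s>s_*+\varepsilon$, the bound (25) can hold only on a null event. This completes the proof of Theorem 2. ∎
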